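\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}

\begin{document}
\title[Sharp persistence properties]{Sharp persistence properties in fractional weighted spaces for the generalized KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the KdV, modified KdV and quartic KdV equations are globally well-posed in $H^s(\R)\cap L^2(|x|^{2r}dx)$ in the whole range $s\geq 2r>0$. More generally, for $s\ge\sigma$ we show that well-posedness in the space of $u\in H^s$ with $\jb x^r u\in H^\sigma$ holds if and only if $s\geq\sigma+2r$. For KdV and modified KdV this covers every $\sigma$ for which the equation is well-posed in $H^\sigma$. For higher powers it covers every subcritical $\sigma$. We also find the exact range of validity of the estimate of Fonseca, Linares and Ponce for the commutator of $|x|^\alpha$ with the Airy group.
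\end{abstract}
\maketitle

\section{Introduction}

We study the propagation of polynomial decay by real solutions of the initial value problem (IVP) for the $k$-generalized Korteweg-de Vries equation,
\begin{equation}\label{gkdv}
\begin{cases}
\p_tu+\p_x^3u+\mu\, u^k\p_xu=0,\qquad t,x\in\R,\quad k\in\mathbb Z^+,\quad\mu=\pm1,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The cases $k=1$ and $k=2$ are the KdV and the modified KdV (mKdV) equations. Decay is usually measured in the spaces
$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx).
$$
Well-posedness in a space $X$ will always include persistence, that is $u\in C([-T,T]:X)$, and continuous dependence in this class on the data in $X$.

Kato \cite{Ka} proved persistence in $Z_{s,r}$ for $r\in\mathbb Z^+$ and $s\geq2r$. In particular, Schwartz data give Schwartz solutions. The condition $s\geq 2r$ reflects the identity
\begin{equation}\label{gamma}
x\,U(t)=U(t)(x+3t\p_x^2),\qquad\text{where}\quad U(t)f=(e^{it\xi^3}\widehat f\,)^\vee .
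\end{equation}
For fractional weights one considers the commutator
$$
R_tf=|x|^\alpha U(t)f-U(t)(|x|^\alpha f).
$$
Fonseca, Linares and Ponce gave a pointwise formula for it and proved the following estimate.

\begin{TA}[\cite{FLP}]
If $0<\alpha<1$ and $0\leq\beta<\alpha$, then
$$
\|D^\beta R_tf\|_2\leq c(1+|t|)\|f\|_{H^{\beta+2\alpha}}.
$$
\end{TA}

Our first result is the sharp form of Theorem A. We write $\jb x=(1+x^2)^{1/2}$.

\begin{theorem}\label{T1}
Let $\alpha>0$, $\beta\in\R$ and $t\neq0$. The estimate
\begin{equation}\label{lin}
\|R_tf\|_{H^\beta}\leq C\|f\|_{H^{\beta+2\alpha}},\qquad f\in\Sch(\R),
\end{equation}
holds for some $C$ if and only if
\begin{equation}\label{range}
\alpha\leq1\qquad\text{and}\qquad-\tfrac12-3\alpha<\beta<\tfrac12+\alpha .
\end{equation}
In that case one can take $C=c_{\alpha,\beta}\jb t^\alpha$, and no smaller power of $\jb t$ is possible.
\end{theorem}

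Our main concern is the corresponding nonlinear question. Let $s_k=1/2-2/k$ be the scaling exponent of \eqref{gkdv}. The following result is due to Nahas. In \cite{FLP} it was given a shorter proof, and a slightly stronger form, by means of Theorem A.

\begin{TB}[\cite{Na}, \cite{FLP}]
Let $s\geq2r>0$. The IVP \eqref{gkdv} is globally well-posed in $Z_{s,r}$ if $k=2$ and $s\geq1/4$. It is locally well-posed in $Z_{s,r}$ if $k\geq4$ and $s\geq s_k$.
\end{TB}

Less is known for $k=1,3$. At low regularity, Nahas and Ponce \cite{NP} obtained persistence with an arbitrarily small loss in the weight. Without loss, the results we know of require $s>3/4$ for $k=1$, and $s>1/12$ with a restricted range of $r$ for $k=3$. We refer to Castro, Esfahani and Zhapsarbayeva \cite{CEZ}, where the problem of lowering these exponents is raised. In the opposite direction, a solution which lies in $L^2(|x|^{2r}dx)$ at two times belongs to $H^{2r}$. This was shown in \cite{ILP} for $L^2$ solutions of KdV, and in \cite{MP} for $H^{1/4}$ solutions of mKdV.

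The theory without weights goes much further.

\begin{TC}
{\rm (a)} $($\cite{KV}, \cite{HKV}, see also \cite{CKSTT}$)$ Let $k=1$ and $s\geq-1$, or $k=2$ and $s>-1/2$. Then the solution map of \eqref{gkdv} extends uniquely from Schwartz data to a jointly continuous map $\R\times H^s\to H^s$.

{\rm (b)} $($\cite{Gr}, \cite{KPV1}, \cite{GPS}$)$ If $k\geq3$ and $s>s_k$, the IVP \eqref{gkdv} is locally well-posed in $H^s$. It is globally well-posed if $k=3$ and $s>-1/42$.
\end{TC}

The ranges in (a) are optimal. By a solution we shall always mean one given by Theorem C, so that solutions are limits of Schwartz solutions. To reach negative exponents, and to allow derivatives of the weighted function as in Theorem A, we use the spaces
$$
Z^\sigma_{s,r}=\{f\in H^s(\R):\ \jb x^rf\in H^\sigma(\R)\},\qquad
\|f\|_{Z^\sigma_{s,r}}=\|f\|_{H^s}+\|\jb x^rf\|_{H^\sigma}.
$$
Thus $Z^0_{s,r}=Z_{s,r}$ for $s\geq0$. We call $(\sigma,s)$ \emph{admissible} if $s\geq\sigma$ and
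$$
\sigma\geq-1\ \ (k=1),\qquad\sigma\geq-1\text{ and }s>-\tfrac12\ \ (k=2),\qquad\sigma>s_k\ \ (k\geq3).
$$
Our main result is the following.

\begin{theorem}\label{T2}
Let $k\in\mathbb Z^+$ and $r>0$, and let $(\sigma,s)$ be admissible.

{\rm (i)} Assume $s\geq\sigma+2r$. If $u\in C([-T,T]:H^s)$ is a solution of \eqref{gkdv} with $u_0\in Z^\sigma_{s,r}$, then
$$
u\in C([-T,T]:Z^\sigma_{s,r}),
$$
and the map data $\to$ solution is continuous from a neighborhood of $u_0$ in $Z^\sigma_{s,r}$ into this class.

{\rm (ii)} Assume $s<\sigma+2r$. Then for every $T>0$ there is a sequence of Schwartz solutions on $[-T,T]$ which is unbounded in $C([-T,T]:Z^\sigma_{s,r})$ and whose data tend to $0$ in $Z^\sigma_{s,r}$.
\end{theorem}

The choice $\sigma=0$ settles the cases left open by Theorem B.

\begin{corollary}\label{C1}
Let $k\in\{1,2,3\}$, $r>0$ and $s\geq0$. The IVP \eqref{gkdv} is globally well-posed in $Z_{s,r}$ if and only if $s\geq2r$.
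\end{corollary}

For the integrable equations we also obtain a nonlinear counterpart of \eqref{lin}, with the same dependence on time.

\begin{theorem}\label{T3}
Let $k\in\{1,2\}$ and $\sigma<1/2$. Under the hypotheses of Theorem \ref{T2} {\rm (i)}, for every $T\geq1$,
\begin{equation}\label{growth}
\sup_{|t|\leq T}\|\jb x^ru(t)\|_{H^\sigma}\leq c\,\Big(\|\jb x^ru_0\|_{H^\sigma}+T^r\sup_{|t|\leq T}\|u(t)\|_{H^{\sigma+2r}}\Big).
\end{equation}
The constant $c$ depends only on $\sigma,s,r$ and an upper bound for $\sup_{|t|\leq T}\|u(t)\|_{H^{\min(s,0)}}$.
\end{theorem}

\underline{Remarks}: (a) For $k=1,2$ the norm $\|u(t)\|_{H^s}$ is bounded uniformly in time \cite{KT}. Hence \eqref{growth} gives $\|\jb x^ru(t)\|_{H^\sigma}=O(|t|^r)$. This rate is attained by solitons.

(b) The mKdV flow is not uniformly continuous on bounded sets of $H^s$ when $s<1/4$, and the same is true for KdV when $s<-3/4$ (see \cite{KPV3}, \cite{CCT}). So the contraction argument of \cite{FLP} is not available there. Theorem \ref{T2} asserts continuity of the flow, not smoothness.

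(c) We do not treat $\sigma<-1$, nor $\sigma\leq s_k$ when $k\geq3$. In particular, for $k\geq4$ Theorem \ref{T2} complements Theorem B and does not contain it.

(d) For $k=1,2$ and $\sigma<1/2$ we use a one-parameter family of local conservation laws. They come from classical changes of unknown, namely the Gardner transform \cite{MGK} and the Riccati equation behind the B\"acklund transformation for mKdV \cite{WSK}. The use of such laws to prove Kato's smoothing effect at low regularity is due to Buckmaster and Koch \cite{BK}, Killip and Vi\c san \cite{KV}, and Harrop-Griffiths, Killip and Vi\c san \cite{HKV}, who also deduce tightness of orbits. Summation in the parameter was used in \cite{KVZ}, \cite{KT} to control Sobolev norms. Here the range of summation depends on the position. This produces a weighted energy whose flux can be controlled with no loss. In the other cases we use the nonlinear interpolation method of Tartar \cite{Ta}, first applied to KdV by Bona and Scott \cite{BS}. With it, only integer weights have to be estimated in Bourgain spaces.

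\medskip

Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we prove Theorem \ref{T3}, together with Theorem \ref{T2} (i) for $k\leq2$ and $\sigma<1/2$. The remaining cases of (i) are treated in Section 4, and (ii) is proved in Section 5. The Fourier transform is normalized to be unitary.

\section{Proof of Theorem \ref{T1}}

Assume \eqref{range}. As in \cite{FLP}, the singular integral representation of $D_\xi^\alpha$ gives
\begin{equation}\label{formula}
\widehat{R_tf}(\xi)=c_\alpha e^{it\xi^3}\,\text{p.v.}\!\int\frac{e^{it((\xi+h)^3-\xi^3)}-1}{|h|^{1+\alpha}}\,\widehat f(\xi+h)\,dh .
\end{equation}
Put $a=\beta+2\alpha$, $g=\jb\cdot^a\widehat f$ and $\delta=(2\jb t\jb\xi^2)^{-1}$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator and $\mathcal H^*$ the maximal Hilbert transform. We split the integral into three parts.

For $|h|\leq\delta$ one has
$$
\big(e^{it((\xi+h)^3-\xi^3)}-1\big)\jb{\xi+h}^{-a}=\jb\xi^{-a}\big(3it\xi^2h+O(h^2/\delta^2)\big),\qquad|t|\xi^2\leq\delta^{-1}.
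$$
So this part is bounded by $c\jb\xi^{-a}\delta^{-\alpha}(\mathcal Mg+\mathcal H^*g)(\xi)$, where $\mathcal H^*$ is needed only if $\alpha=1$. For $\delta<|h|\leq\jb\xi/2$ we bound the numerator by $2$ and use $\jb{\xi+h}\simeq\jb\xi$. This gives $c\jb\xi^{-a}\delta^{-\alpha}\mathcal Mg(\xi)$. Since $\jb\xi^{\beta-a}\delta^{-\alpha}\simeq\jb t^\alpha$, these two parts contribute at most $c\jb t^\alpha\|g\|_2$ to $\|R_tf\|_{H^\beta}$.

For $|h|>\jb\xi/2$ write $\omega=\xi+h$. Then $|h|\gtrsim\jb\xi+\jb\omega$. After multiplication by $\jb\xi^\beta$, this part is an integral operator acting on $g$ whose kernel is bounded by a multiple of
$$
\jb\xi^\beta\jb\omega^{-\beta-2\alpha}(\jb\xi+\jb\omega)^{-1-\alpha}.
$$
This function is square integrable on $\{|\omega|\leq|\xi|\}$ because $\beta<\alpha+1/2$ and $\alpha>0$. It is square integrable on $\{|\xi|\leq|\omega|\}$ because $\beta>-3\alpha-1/2$ and $\alpha>0$. Thus \eqref{lin} holds with $C=c\jb t^\alpha$.

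We turn to the necessity of \eqref{range}. For $f\in\Sch$,
\begin{equation}\label{pair}
(R_tf,U(t)f)_{L^2}=\int|x|^\alpha\big(|U(t)f|^2-|f|^2\big)dx .
\end{equation}
Replace $f\neq0$ by $f(\cdot-n)$ and let $n\to\infty$. By Taylor's formula and \eqref{gamma}, the right hand side equals $-3\alpha t\,n^{\alpha-1}\|f'\|_2^2+O(n^{\alpha-2})$. The Sobolev norms of $f(\cdot-n)$ do not depend on $n$, so \eqref{lin} forces $\alpha\leq1$.

Next choose $f\in C_0^\infty(\R\setminus\{0\})$ with $U(t)f(0)\neq0$. Then $U(t)(|x|^\alpha f)\in\Sch$, whereas $|x|^\alpha U(t)f\notin H^{\alpha+1/2}$. Hence $\beta<\alpha+1/2$. Since $R_t^*=-R_{-t}$, the estimate \eqref{lin} implies the same estimate for $R_{-t}$ with $-\beta-2\alpha$ in place of $\beta$. Therefore $-\beta-2\alpha<\alpha+1/2$.

Finally, let $0\neq\widehat f\in C_0^\infty(\R\setminus\{0\})$. Then $\|U(t)f\|_\infty\lesssim|t|^{-1/2}$, so half of the mass of $U(t)f$ lies in a region $|x|\geq c|t|$. For large $|t|$ the quantity \eqref{pair} is thus at least $c|t|^\alpha$. This completes the proof. \qed

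\section{Proofs of Theorem \ref{T2} (i) and Theorem \ref{T3} for $k\leq2$, $\sigma<1/2$}

We start with a description of the norms in phase space. Define
$$
\eta_y(x)=\operatorname{sech}(x-y),\qquad Vf(y,\xi)=\widehat{\eta_yf}(\xi),\qquad\nu_f=|Vf|^2 .
$$
For a solution $u$ we write $\nu_t=\nu_{u(t)}$. The next lemma is standard in time-frequency analysis (see \cite[Chapter 11]{Gro}).

\begin{lemma}\label{L1}
For $\sigma,r\in\R$ and $a>0$,
\begin{equation}\label{loc}
\|\jb x^rf\|_{H^\sigma}^2\simeq\int\jb y^{2r}\|\eta_y^af\|^2_{H^\sigma}dy .
\end{equation}
In particular $\|\jb x^rf\|_{H^\sigma}^2\simeq\iint\jb y^{2r}\jb\xi^{2\sigma}\nu_f\,dyd\xi$. Moreover, for $r>0$ the Schwartz class is dense in $Z^\sigma_{s,r}$, and
\begin{equation}\label{interp}
(H^\sigma,Z^\sigma_{\sigma+2\ell,\ell})_{r/\ell,2}=Z^\sigma_{\sigma+2r,r},\qquad0<r<\ell .
\end{equation}
\end{lemma}

\begin{proof}
If $r=0$, Plancherel's theorem in $y$ shows that the right hand side of \eqref{loc} equals $\int(\jb\cdot^{2\sigma}*|\widehat{\eta_0^a}|^2)|\widehat f|^2\simeq\|f\|^2_{H^\sigma}$. For any $a>0$, the functions $\eta_y^a(\jb x/\jb y)^{\pm r}$ are multipliers of $H^\sigma$ uniformly in $y$. Hence
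$$
\|\eta_y^{2a}\jb x^rf\|_{H^\sigma}\lesssim\jb y^r\|\eta_y^af\|_{H^\sigma}\lesssim\|\eta_y^{a/2}\jb x^rf\|_{H^\sigma},
$$
and \eqref{loc} follows from the case $r=0$.

Thus $V$ maps $Z^\sigma_{s,r}$ into the $L^2$ space with weight $\jb y^{2r}\jb\xi^{2\sigma}+\jb\xi^{2s}$. By duality $V^*$ is bounded in the reverse direction, and $V^*V=2I$. Since $V^*$ takes compactly supported functions to $\Sch$, we get the density. For $s=\sigma+2r$ the weight is comparable to $(\jb y+\jb\xi^2)^{2r}\jb\xi^{2\sigma}$. So \eqref{interp} follows from the interpolation theorem for weighted $L^2$ spaces \cite[Theorem 5.4.1]{BL}.
\end{proof}

In the rest of this section $k\in\{1,2\}$, $(\sigma,s)$ is admissible and $\sigma<1/2$. Set
$$
s_0=\min(s,0),\qquad\gamma=1+s_0/2\ \ (k=1),\qquad\gamma=1+2s_0\ \ (k=2).
$$
Then $0<\gamma\leq1$. Also $2\sigma<\gamma$, because $\gamma=1$ when $\sigma>0$. Let $u$ be a Schwartz solution with
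$$
\sup_{|t|\leq T}\|u(t)\|_{H^{s_0}}\leq M .
$$
Implicit constants may depend on $M,\sigma,s,r$, but not otherwise on $u$ or $T$.

For the linear flow, $\nu_t$ is approximately transported by $\p_t\nu=3\xi^2\p_y\nu$. The following lemma says that this remains true for the nonlinear flow after testing against
$$
h_\lambda(\xi)=\frac{4\lambda^2}{\xi^2+4\lambda^2}.
$$

\begin{lemma}\label{L2}
There is $\lambda_0=\lambda_0(M,s_0)\geq1$ such that for each $\lambda\geq\lambda_0$ there are functions $m_\lambda(y,t)$ and $J_\lambda(y,t)$ on $\R\times[-T,T]$ with $\p_tm_\lambda=\p_yJ_\lambda$ and
\begin{align}
m_\lambda&=\big(1+O(\lambda^{-\gamma})\big)\int h_\lambda\,\nu_t\,d\xi\simeq\int h_\lambda\,\nu_t\,d\xi,\label{m}\\
J_\lambda&=3\int\xi^2h_\lambda\,\nu_t\,d\xi+O(\lambda^{2-\gamma})\int\nu_t\,d\xi.\label{J}
\end{align}
Moreover, for every interval $I\subset[-T,T]$ and every bounded measurable set $B\subset\R$,
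\begin{equation}\label{smooth}
\int_I\!\int_B\!\int\nu_t\,d\xi dydt\lesssim\frac{|B|}{\lambda^2}\iint h_\lambda\,\nu_0\,d\xi dy+\int_I\!\int_B\!\int h_\lambda\,\nu_t\,d\xi dydt .
\end{equation}
\end{lemma}

\begin{proof}
After multiplying $u$ by a constant, the equation becomes
$$
u_t+u_{xxx}-6uu_x=0\ \ (k=1),\qquad u_t+u_{xxx}+6\mu u^2u_x=0\ \ (k=2).
$$
We shall write
\begin{equation}\label{ric}
u=z_x+F(z),\qquad F(z)=\begin{cases}2\lambda z+z^2,&k=1,\\ \lambda\sin2z,&k=2,\ \mu=1,\\ \lambda\sinh2z,&k=2,\ \mu=-1.\end{cases}
\end{equation}

\underline{Step 1: construction of $z$.} Let $G(z)=F(z)-2\lambda z$. Let $K=(2\lambda+\p_x)^{-1}$, which is convolution with $e^{-2\lambda x}1_{\{x>0\}}$. Its norm is at most $\lambda^{-1}$ on each $L^p$, and at most $\lambda^{-1/2}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Equation \eqref{ric} reads $z=Ku-KG(z)$.

If $k=1$, then $\|Ku\|_2\lesssim\lambda^{-1-s_0}\leq\lambda^{1/2-\gamma}$ and
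$$
\|K(z^2-\tilde z^2)\|_2\leq\lambda^{-1/2}\|z+\tilde z\|_2\|z-\tilde z\|_2 .
$$
If $k=2$, then $\|Ku\|_\infty\lesssim\lambda^{-1/2-s_0}=\lambda^{-\gamma/2}$ by the Cauchy-Schwarz inequality, and $|G'(z)|\lesssim\lambda z^2$ for $|z|\leq1$. For large $\lambda$ the contraction principle in $X=L^2$ ($k=1$) or $X=L^\infty$ ($k=2$) gives a real solution with
\begin{equation}\label{small}
\|z\|_2\lesssim\lambda^{1/2-\gamma}\ \ (k=1),\qquad\|z\|_\infty\lesssim\lambda^{-\gamma/2}\ \ (k=2).
\end{equation}
By the implicit function theorem $z$ is $C^1$ in $t$ with values in $X$. The equation then shows that $z$, $z_t$ and all their $x$-derivatives belong to $X\cap L^\infty$.

\underline{Step 2: the conservation law.} From \eqref{ric},
$$
u_t+u_{xxx}=(\p_x+F'(z))(z_t+z_{xxx})+3F''(z)z_xz_{xx}+F'''(z)z_x^3 .
$$
Here $F''=2$ if $k=1$, and $F''=-4\mu F$ if $k=2$. Adding the nonlinear term, we find that the equation for $u$ is $(\p_x+F'(z))e=0$, where
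$$
e=\begin{cases}z_t+z_{xxx}-6F(z)z_x,&k=1,\\ z_t+z_{xxx}+2\mu z_x^3+6\mu F(z)^2z_x,&k=2.\end{cases}
$$
Thus $e=-K(G'(z)e)$ with $e\in X$, and the bounds of Step 1 give $e=0$. Define
\begin{align*}
\rho&=z^2,& j&=3z_x^2+8\lambda z^3+3z^4&&(k=1),\\
\rho&=\frac1\lambda\int_0^zF,& j&=\frac{3}{2\lambda}F'(z)z_x^2-\frac{6\mu}\lambda\int_0^zF^3&&(k=2).
\end{align*}
Then $\rho_t+\rho_{xxx}=j_x$. Indeed, for $k=1$ the left hand side is $12zFz_x+6z_xz_{xx}$. For $k=2$,
$$
\lambda(\rho_t+\rho_{xxx})=F\,(z_t+z_{xxx})+3F'z_xz_{xx}+F''z_x^3=3F'z_xz_{xx}-6\mu Fz_x^3-6\mu F^3z_x=\lambda j_x .
$$
Consequently the functions
$$
m_\lambda=4\lambda^2\int\eta_y^2\,\rho\,dx,\qquad J_\lambda=4\lambda^2\int\eta_y^2\,(j-\rho_{xx})\,dx
$$
satisfy $\p_tm_\lambda=\p_yJ_\lambda$.

\underline{Step 3: proof of \eqref{m} and \eqref{J}.} Write $\eta=\eta_y$, $\zeta=\eta z$ and $v=\zeta_x+2\lambda\zeta$. Then $\zeta=Kv$, $\|v\|_2^2=\|\zeta_x\|_2^2+4\lambda^2\|\zeta\|_2^2$, and
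$$
v-\eta u=\eta_xz-\eta G(z),\qquad|\eta_x|\leq\eta .
$$
We claim that
\begin{equation}\label{Gest}
\|K(\eta G(z))\|_2\lesssim\lambda^{-\gamma}\|\zeta\|_2,\qquad\|\eta G(z)\|_2\lesssim\lambda^{-\gamma}\|v\|_2 .
\end{equation}
For $k=2$ this is clear, since $|\eta G(z)|\lesssim\lambda^{1-\gamma}|\zeta|$ by \eqref{small}. For $k=1$ we have $\eta G(z)=z\zeta$. The two norms are then at most $\lambda^{-1/2}\|z\|_2\|\zeta\|_2$ and $\|z\|_2\|\zeta\|_\infty\leq\lambda^{-1/2}\|z\|_2\|v\|_2$, and \eqref{small} applies again. Since $\gamma\leq1$, it follows that
\begin{equation}\label{close}
\|\zeta-K(\eta u)\|_2\lesssim\lambda^{-\gamma}\|\zeta\|_2,\qquad\|v-\eta u\|_2\lesssim\lambda^{-\gamma}\|v\|_2 .
\end{equation}
Now $\rho=(1+O(\lambda^{-\gamma}))z^2$ and $4\lambda^2\|K(\eta u)\|_2^2=\int h_\lambda\nu_t\,d\xi$. So the first inequality in \eqref{close} gives \eqref{m} if $\lambda_0$ is large.

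The second one gives $\|v\|_2^2\simeq\|\eta u\|_2^2=\int\nu_t\,d\xi$. Since $\eta z_x=\p_xKv-\eta_xz$, it also gives
$$
\|\eta z_x-\p_xK(\eta u)\|_2\lesssim\lambda^{-\gamma}\|\eta u\|_2 .
$$
Hence $12\lambda^2\int\eta^2z_x^2\,dx$ has the form of the right hand side of \eqref{J}. It remains to note that $|\int\eta^2\rho_{xx}|=|\int(\eta^2)_{xx}\rho|\lesssim\|\zeta\|_2^2$ and
$$
\int\eta^2|j-3z_x^2|\,dx\lesssim\begin{cases}\lambda\|\zeta\|_2\|\eta z^2\|_2+\|\eta z^2\|_2^2,&k=1,\\ \|z\|_\infty^2\big(\|\eta z_x\|_2^2+\lambda^2\|\zeta\|_2^2\big),&k=2.\end{cases}
$$
By \eqref{small} and \eqref{Gest} all these terms are $O(\lambda^{-\gamma}\|v\|_2^2)$. This proves \eqref{J}.

\underline{Step 4: proof of \eqref{smooth}.} Since $\xi^2h_\lambda=4\lambda^2(1-h_\lambda)$, for large $\lambda_0$ we get from \eqref{J}
$$
11\int\nu_t\,d\xi\leq\lambda^{-2}J_\lambda+12\int h_\lambda\nu_t\,d\xi .
$$
Let $b(y)=|B\cap(-\infty,y)|$. Then $\int_BJ_\lambda\,dy=-\frac{d}{dt}\int b\,m_\lambda\,dy$. As $m_\lambda\geq0$ and $\int m_\lambda\,dy$ is conserved, we have $\int_I\int_BJ_\lambda\,dydt\leq|B|\int m_\lambda(y,0)\,dy$. Together with \eqref{m}, this gives \eqref{smooth}.
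\end{proof}

We can now prove the main a priori estimate. Let $r>0$, $\tau=\sigma+2r$ and $T\geq1$, and put
$$
Y=1+|y|/T,\qquad\Xi=\jb\xi .
$$
To obtain continuity as well as bounds, we introduce a parameter $L\geq1$ and set $\psi(R)=\min(1,R/L)^\epsilon$. Here $\epsilon=1$ if $\tau\geq0$, and $\epsilon=|\tau|/2$ if $\tau<0$. Define
$$
w(y)=\psi(Y)Y^{2r},\qquad P=w(y)\,\Xi^{2\sigma},\qquad Q=\psi(\Xi^2)\,\Xi^{2\tau}.
$$
Observe that $P\leq Q$ in the region $Y\leq\Xi^2$.

\begin{lemma}\label{L3}
With a constant independent of $T$ and $L$,
\begin{equation}\label{main}
\sup_{|t|\leq T}\iint P\,\nu_t\lesssim\iint P\,\nu_0+\sup_{|t|\leq T}\iint Q\,\nu_t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_n=2^n\lambda_0$ for $n\geq0$. Then $h_{\lambda_n}\simeq\min(1,4^n\Xi^{-2})$ and
$$
d_n:=h_{\lambda_{n+1}}-h_{\lambda_n}=\frac{12\lambda_n^2\xi^2}{(\xi^2+4\lambda_n^2)(\xi^2+16\lambda_n^2)}\simeq\min(4^{-n}\xi^2,4^n\xi^{-2}).
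$$
Fix a Lipschitz function $0\leq\chi\leq1$ which equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. With a large constant $A$, define
\begin{equation}\label{E}
E(t)=\int w(y)\Big\{A\,m_{\lambda_0}+\sum_{n\geq0}4^{\sigma n}\chi(4^n/Y)\,\big(m_{\lambda_{n+1}}-m_{\lambda_n}\big)\Big\}dy .
\end{equation}
If $\sigma=-1$ the sum is omitted, here and in Steps 1 and 2. Only the terms with $4^n\leq4Y$ are present, and $\int\nu_t\,d\xi$ decreases rapidly in $y$. So all the sums and integrals below converge absolutely.

\underline{Step 1: size of $E$.} By \eqref{m}, the sum in \eqref{E} equals $\int(S+O(\mathcal E))\nu_t\,d\xi$, where
$$
S=\sum_{n\geq0}4^{\sigma n}\chi(4^n/Y)\,d_n,\qquad\mathcal E=\sum_{n\geq0}2^{(2\sigma-\gamma)n}\min(1,4^n\Xi^{-2}).
$$
Since $|\sigma|<1$, we have $0\leq S\lesssim\Xi^{2\sigma}$. If $|\xi|\geq1$ and $\Xi^2\leq Y$, the term with $2^n\leq|\xi|<2^{n+1}$ shows that $S\gtrsim\Xi^{2\sigma}$. Since $2\sigma<\gamma$ and $\sigma>-1$, the function $\mathcal E$ is bounded, and
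$$
\mathcal E\lesssim\big(\Xi^{2\sigma-\gamma}+\Xi^{-2}\big)\log(2\Xi)=o(\Xi^{2\sigma})\qquad\text{as }|\xi|\to\infty .
$$
Recall that $m_{\lambda_0}\simeq\int\Xi^{-2}\nu_t\,d\xi$. We can therefore fix $A$ so that the expression in braces in \eqref{E} is at least
$$
c\int_{\Xi^2\leq Y}\Xi^{2\sigma}\nu_t\,d\xi-C\int_{\Xi^2>Y}\Xi^{2\sigma}\nu_t\,d\xi,
$$
and at most $C\int\Xi^{2\sigma}\nu_t\,d\xi$. As $P\leq Q$ where $\Xi^2>Y$, we obtain
\begin{equation}\label{coer}
c\iint P\,\nu_t-C\iint Q\,\nu_t\leq E(t)\leq C\iint P\,\nu_t .
\end{equation}

\underline{Step 2: the flux.} The $y$-derivatives of $w$ and of $w\chi(4^n/Y)$ are $O(w/(TY))$. By \eqref{J}, $|J_{\lambda_0}|\lesssim\int\nu_t\,d\xi$ and
$$
|J_{\lambda_{n+1}}-J_{\lambda_n}|\lesssim\int\big(\min(4^{-n}\Xi^4,4^n)+2^{(2-\gamma)n}\big)\nu_t\,d\xi .
$$
With $\sigma_-=\min(\sigma,0)$ we have $2\sigma-\gamma\leq2\sigma_-$. Hence
$$
\sum_{4^n\leq4Y}4^{\sigma n}\big(\min(4^{-n}\Xi^4,4^n)+2^{(2-\gamma)n}\big)\lesssim\min(\Xi^2,Y)^{1+\sigma}+Y^{1+\sigma_-}.
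$$
The right hand side is $\lesssim Y\,\Xi^{2\sigma}$ if $\sigma\geq0$, and $\lesssim Y^{1+\sigma}$ if $\sigma<0$. Using $\p_tm_\lambda=\p_yJ_\lambda$ and integrating by parts, we get
\begin{equation}\label{flux}
|E'(t)|\lesssim\frac1T\iint P\,\nu_t\quad(\sigma\geq0),\qquad|E'(t)|\lesssim\frac1T\iint\psi(Y)Y^\tau\,\nu_t\quad(-1\leq\sigma<0).
\end{equation}

\underline{Step 3: conclusion.} Let $I$ be the interval between $0$ and $t$. We claim that
\begin{equation}\label{claim}
|E(t)-E(0)|\lesssim\iint Q\,\nu_0+\frac1T\int_I\iint(P+Q)\,\nu_{t'}\,dyd\xi dt' .
\end{equation}
For $\sigma\geq0$ this follows from \eqref{flux}. Let $\sigma<0$. Then $\psi(Y)Y^\tau\leq P$ where $Y\geq\Xi^2$. If $\tau\geq0$, we also have $\psi(Y)Y^\tau\leq Q$ where $Y\leq\Xi^2$, and \eqref{claim} follows again.

There remains the case $-1<\tau<0$. Apply \eqref{smooth} with $\lambda=\lambda_n$ and $B=\{4^n\leq Y<4^{n+1}\}$, so that $|B|\lambda_n^{-2}\lesssim T$. Multiply by $T^{-1}\psi(4^n)4^{\tau n}$ and sum in $n$. The left hand side controls $\int_I|E'|$ by \eqref{flux}. On the right hand side we use
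$$
\sum_{n\geq0}\psi(4^n)4^{\tau n}\min(1,4^n\Xi^{-2})\lesssim Q,\qquad\psi(Y)Y^\tau\min(1,Y\Xi^{-2})\leq P+Q .
$$
The first bound holds because $\tau>-1$, $\tau+\epsilon<0$ and $\psi(4^n)\leq\psi(\Xi^2)\max(1,4^n\Xi^{-2})^\epsilon$. The second is checked separately for $Y\geq\Xi^2$ and $Y\leq\Xi^2$. This proves \eqref{claim}.

Since $|I|\leq T$, \eqref{main} follows from \eqref{coer}, \eqref{claim} and Gronwall's inequality.
\end{proof}

\underline{Proofs of Theorem \ref{T2} (i) and Theorem \ref{T3}}: Assume $s\geq\tau$. The solutions are global, so we may suppose $T\geq1$. Take $L=1$, so that $\psi\equiv1$, and multiply \eqref{main} by $T^{2r}$. Since $TY=T+|y|$, Lemma \ref{L1} gives \eqref{growth} for Schwartz solutions.

Now let $u_{0,n}\in\Sch$ converge to $u_0$ in $Z^\sigma_{s,r}$, and let $u_n$ be the corresponding solutions. By Theorem C, $u_n\to u$ in $C([-T,T]:H^s)$. In particular the set $\{u_n(t):n\geq1,\ |t|\leq T\}$ is precompact in $H^s$, and one value of $M$ serves for all $n$. As $L\to\infty$, the weights $P$ and $Q$ decrease to $0$ pointwise. By Lemma \ref{L1} and Dini's theorem, the right hand side of \eqref{main} for $u_n$ tends to $0$ uniformly in $n$. Hence
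$$
\lim_{L\to\infty}\ \sup_n\ \sup_{|t|\leq T}\iint_{Y\geq L}Y^{2r}\,\Xi^{2\sigma}\,\nu_{u_n(t)}=0 .
$$
For $f=u_n(t)-u_{n'}(t)$ we have $\nu_f\leq2\nu_{u_n(t)}+2\nu_{u_{n'}(t)}$ and
$$
\iint_{Y\leq L}Y^{2r}\,\Xi^{2\sigma}\nu_f\lesssim L^{2r}\|f\|_{H^s}^2 .
$$
Thus $(u_n)$ is a Cauchy sequence in $C([-T,T]:Z^\sigma_{s,r})$. Its limit $u$ belongs to this space and satisfies \eqref{growth}. The convergence holds for every Schwartz sequence tending to $u_0$, and $\Sch$ is dense. So the map $u_0\mapsto u$ is continuous. \qed

\section{Proof of Theorem \ref{T2} (i) in the remaining cases}

In this section $\sigma\geq1/2$ if $k\leq2$, and $\sigma>s_k$ if $k\geq3$. We use Bourgain's norms
$$
\|v\|_{X^{\sigma,b}}=\|\jb\xi^\sigma\jb{\omega-\xi^3}^b\,\widehat v(\xi,\omega)\|_{L^2(\R^2)},
$$
and their restrictions $X_I^{\sigma,b}$ to intervals $I=[-t,t]$, $t\leq1$. Let $1/2<b<b'<1$. Then $X_I^{\sigma,b}\subset C(I:H^\sigma)$, and solutions of $v_t+v_{xxx}=F_1+F_2$ satisfy (see \cite{GTV})
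\begin{equation}\label{duh}
\|v\|_{X_I^{\sigma,b}}\lesssim\|v(0)\|_{H^\sigma}+|I|^{b'-b}\|F_1\|_{X_I^{\sigma,b'-1}}+\|F_2\|_{L^2(I:H^\sigma)} .
\end{equation}
The following estimate is essentially known.

\begin{lemma}\label{L4}
There are $1/2<b<b'<1$ such that, for every $\sigma'\geq\sigma$,
\begin{equation}\label{multi}
\|\p_x(v_0\cdots v_k)\|_{X^{\sigma',b'-1}}\lesssim\sum_{j=0}^k\|v_j\|_{X^{\sigma',b}}\prod_{i\neq j}\|v_i\|_{X^{\sigma,b}} .
\end{equation}
\end{lemma}

\begin{proof}
Since $\jb{\xi_0+\dots+\xi_k}\lesssim\max_j\jb{\xi_j}$, it suffices to prove \eqref{multi} with $\sigma$ and $\sigma'$ both replaced by some $\sigma_0\leq\sigma$. This is the bilinear estimate of \cite{KPV2} for $k=1$, $-3/4<\sigma_0\leq0$. It is the main estimate of \cite{Gr} for $k=3$, $-1/6<\sigma_0\leq0$.

In the other cases we take $\sigma_0=\sigma$. Let $p=2$ if $k=2$, and let $p$ be large if $k\geq4$. Then $\sigma>s_k+3/(kp)$ and $q:=kp/(p-1)\geq4$. Choose $b,b'$ so that $b(1-2/p)\leq1-b'$. The smoothing and maximal function estimates of \cite{KPV1} give
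$$
\|\p_xv\|_{L^\infty_xL^2_t}\lesssim\|v\|_{X^{0,b}},\qquad\|v\|_{L^4_xL^\infty_t}\lesssim\|v\|_{X^{1/4,b}} .
$$
Let $v_j$ and $\varphi$ have frequencies $\jb\xi\simeq N_j$ and $\jb\xi\simeq N$, where $N_0=\max_jN_j\gtrsim N$. Interpolation with the trivial $L^2$ and $L^\infty$ bounds gives
$$
\|\p_x\varphi\|_{L^p_xL^2_t}\lesssim N^{2/p}\|\varphi\|_{X^{0,1-b'}},\qquad\|v_j\|_{L^q_xL^\infty_t}\lesssim N_j^{1/2-1/q}\|v_j\|_{X^{0,b}} .
$$
If $N_0\gg1$ we also have $\|v_0\|_{L^\infty_xL^2_t}\lesssim N_0^{-1}\|v_0\|_{X^{0,b}}$. By H\"older's inequality and the bound $N^{2/p}N_0^{-1}\lesssim\prod_{j\geq1}N_j^{(2/p-1)/k}$,
$$
\Big|\iint\p_x\varphi\;v_0\cdots v_k\Big|\lesssim\Big(\frac N{N_0}\Big)^{\sigma}\prod_{j=1}^kN_j^{s_k+\frac3{kp}-\sigma}\;\|\varphi\|_{X^{-\sigma,1-b'}}\prod_{j=0}^k\|v_j\|_{X^{\sigma,b}} .
$$
If $N_0\lesssim1$, the same bound follows by placing $\p_x\varphi$ and $v_0$ in $L^2$ and the other factors in $L^\infty$. Since $\sigma>0$, the dyadic sum converges by Schur's test.
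\end{proof}

Fix $R>0$ and an integer $\ell>r$, and write $Z_\ell=Z^\sigma_{\sigma+2\ell,\ell}$. Constants may now depend on $R$ and $\ell$. By \eqref{duh}, \eqref{multi} and the contraction principle, there is $T_0=T_0(R,\ell)\in(0,1]$ with the following properties. For $\|u_0\|_{H^\sigma}\leq R$ the solution $u(t)=S_tu_0$ exists on $I_0=[-T_0,T_0]$, and
\begin{equation}\label{lip}
\|u\|_{X_{I_0}^{\sigma',b}}\lesssim\|u_0\|_{H^{\sigma'}}\quad(\sigma'=\sigma,\ \sigma+2\ell),\qquad\|S_tu_0-S_t\tilde u_0\|_{H^\sigma}\lesssim\|u_0-\tilde u_0\|_{H^\sigma}.
\end{equation}
By \eqref{multi}, higher regularity persists on $I_0$. So by \cite{Ka}, Schwartz data give Schwartz solutions on $I_0$.

\begin{lemma}\label{L5}
If $T_0$ is small enough, then $\|S_tu_0\|_{Z_\ell}\lesssim\|u_0\|_{Z_\ell}$ for $|t|\leq T_0$ and all $u_0\in\Sch$ with $\|u_0\|_{H^\sigma}\leq R$.
\end{lemma}

\begin{proof}
We first note that
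\begin{equation}\label{prod}
\|f^{k+1}\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}^k\|f\|_{H^{\sigma+2}} .
\end{equation}
If $\sigma\geq0$, the left hand side is $\lesssim\|f\|_\infty^k\|f\|_{H^\sigma}\lesssim\|f\|^k_{H^{\sigma+2/k}}\|f\|_{H^\sigma}$, because $\sigma>s_k$. If $\sigma<0$, then $k=3$ and $\sigma>-1/6$. With $1/p=1/2-\sigma$, Sobolev's inequality gives $\|f^4\|_{H^\sigma}\lesssim\|f\|_{4p}^4\lesssim\|f\|^4_{H^{\sigma+1/2}}$. In both cases \eqref{prod} follows by interpolation.

Apply \eqref{prod} to $\eta_yu$. Using \eqref{loc} with $a=k+1$ and with $a=1$, and $\sup_y\|\eta_yu\|_{H^\sigma}\lesssim1$, we get
\begin{equation}\label{wprod}
\|\jb x^{\ell-1}u^{k+1}\|_{H^\sigma}\lesssim\|\jb x^{\ell-1}u\|_{H^{\sigma+2}}\lesssim\|u\|_{Z_\ell}.
\end{equation}
The last step follows from Lemma \ref{L1} and $\jb y^{\ell-1}\jb\xi^2\leq(\jb y+\jb\xi^2)^\ell$.

Let $W=\jb x^\ell$ and $v=Wu$. Then
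$$
v_t+v_{xxx}=-\frac\mu{k+1}\p_x(u^kv)+F_2,\qquad F_2=3W'u_{xx}+3W''u_x+W'''u+\frac\mu{k+1}W'u^{k+1}.
$$
By \eqref{wprod}, $\|F_2(t)\|_{H^\sigma}\lesssim\|u(t)\|_{Z_\ell}$. We apply \eqref{duh} on $I=[-|t|,|t|]$. For small $T_0$, the term $\p_x(u^kv)$ is absorbed in the left hand side by \eqref{multi} with $\sigma'=\sigma$. Together with \eqref{lip}, this gives
$$
\|u(t)\|_{Z_\ell}^2\lesssim\|u_0\|_{Z_\ell}^2+\int_{-|t|}^{|t|}\|u(t')\|_{Z_\ell}^2dt' .
$$
The lemma follows from Gronwall's inequality.
\end{proof}

We now interpolate as in \cite{Ta}, \cite{BS}. Let $Z=Z^\sigma_{\sigma+2r,r}$ and
$$
K(\varepsilon,f)=\inf_{g\in Z_\ell}\big(\|f-g\|_{H^\sigma}+\varepsilon\|g\|_{Z_\ell}\big).
$$
By \eqref{interp}, $\|f\|_Z^2\simeq\int_0^\infty\varepsilon^{-2r/\ell}K(\varepsilon,f)^2\,d\varepsilon/\varepsilon$. Let $f\in Z$ be real with $\|f\|_{H^\sigma}\leq R/3$. By density there is a real $g\in\Sch$ with
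$$
\|f-g\|_{H^\sigma}+\varepsilon\|g\|_{Z_\ell}\leq2K(\varepsilon,f)\leq2\|f\|_{H^\sigma}.
$$
Then $\|g\|_{H^\sigma}\leq R$. By \eqref{lip} and Lemma \ref{L5}, for $|t|\leq T_0$,
$$
K(\varepsilon,S_tf)\leq\|S_tf-S_tg\|_{H^\sigma}+\varepsilon\|S_tg\|_{Z_\ell}\leq CK(\varepsilon,f).
$$
Hence $S_tf\in Z$. Suppose that $t_n\to t$ in $I_0$, and that $f_n\to f$ in $Z$ with $\|f_n\|_{H^\sigma}\leq R/3$. Then $\delta_n=\|S_{t_n}f_n-S_tf\|_{H^\sigma}\to0$, and
$$
K(\varepsilon,S_{t_n}f_n-S_tf)\leq\min\{\delta_n,\,2CK(\varepsilon,f)\}+CK(\varepsilon,f_n-f).
$$
By dominated convergence, $S_{t_n}f_n\to S_tf$ in $Z$. So the flow is jointly continuous with values in $Z$.

The time $T_0$ depends on the data only through their $H^\sigma$ norm. We can therefore iterate over any compact interval on which $u$ exists in $H^s$. Since $Z^\sigma_{s,r}=H^s\cap Z$ for $s\geq\sigma+2r$, Theorem C completes the proof of Theorem \ref{T2} (i). \qed

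\section{Proof of Theorem \ref{T2} (ii)}

Fix $s'$ with $s<s'<\sigma+2r$, and a real function $\phi\neq0$ with $\widehat\phi\in C_0^\infty$. For large $N$ let
$$
u_0=u_{0,N}=a\,\phi(x)\cos(Nx),\qquad a=N^{-s'}.
$$
Then $\|u_0\|_{H^\theta}\simeq aN^\theta$ for every $\theta$, and $\|\jb x^ru_0\|_{H^\sigma}\simeq aN^\sigma$. Thus $u_{0,N}\to0$ in $Z^\sigma_{s,r}$. By Theorem C, for large $N$ the solution $u$ exists on $[-T,T]$ and is bounded in $H^s$ uniformly in $N$. We shall find $\delta>0$ independent of $N$, and times $t=t_N\in[0,T]$, such that
\begin{equation}\label{far}
\iint_{|y|\geq\delta N^2}\jb\xi^{2\sigma}\nu_t\gtrsim a^2N^{2\sigma}.
\end{equation}
By Lemma \ref{L1} this gives $\|\jb x^ru(t)\|_{H^\sigma}\gtrsim N^{\sigma+2r-s'}\to\infty$, as required.

Consider first the cases of Section 4. Take $t=\min(T,T_0)$ and $v=U(t)u_0$. By \eqref{duh}, \eqref{multi} and \eqref{lip},
$$
\|u(t)-v\|_{H^\sigma}\lesssim\|u_0\|_{H^\sigma}^{k+1}=o(aN^\sigma).
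$$
By \eqref{gamma},
$$
\|(x+3tN^2)v\|_{H^\sigma}=\|(x+3t(\p_x^2+N^2))u_0\|_{H^\sigma}\lesssim aN^{\sigma+1}.
$$
Lemma \ref{L1}, translated by $3tN^2$, then shows that $\iint_{|y|\leq tN^2}\jb\xi^{2\sigma}\nu_v\lesssim a^2N^{2\sigma-2}$. Since $\|v\|_{H^\sigma}\simeq aN^\sigma$, we obtain \eqref{far} with $\delta=t$.

Now let $k\leq2$ and $\sigma<1/2$. For $|t|\leq T$ we have
\begin{equation}\label{three}
\iint\jb\xi^{-2}\nu_t\lesssim a^2N^{-2},\qquad\iint\nu_t\simeq a^2,\qquad\iint\jb\xi^2\nu_t\lesssim a^2N^2 .
\end{equation}
The first bound follows from the conservation of $\int m_{\lambda_0}dy$, and the second from the conservation of the $L^2$ norm. For the third, conservation of energy and the Gagliardo-Nirenberg inequality give
$$
\|u_x(t)\|_2^2\lesssim a^2N^2+a^{2+4k/(4-k)}.
$$
Here $a^{4k/(4-k)}\leq N^2$, since $s'>-1$ if $k=1$ and $s'>-1/2$ if $k=2$.

Apply \eqref{smooth} with $\lambda=\lambda_0$, $I=[0,T]$ and $B=[-\delta N^2,\delta N^2]$. By \eqref{three}, there is $t\in[0,T]$ with
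$$
\iint_{|y|\leq\delta N^2}\nu_t\lesssim(\delta/T+N^{-2})\,a^2 .
$$
Again by \eqref{three}, the regions $\jb\xi\leq\delta N$ and $\jb\xi\geq N/\delta$ contribute $O(\delta^2a^2)$ to $\iint\nu_t$. Hence, for small $\delta$ and large $N$, at least half of $\iint\nu_t$ comes from the set where $|y|\geq\delta N^2$ and $\delta N\leq\jb\xi\leq N/\delta$. This proves \eqref{far} and completes the proof of Theorem \ref{T2}. \qed

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{BS} J. Bona and R. Scott, \emph{Solutions of the Korteweg-de Vries equation in fractional order Sobolev spaces}, Duke Math. J. 43 (1976), 87--99.

\bibitem{BK} T. Buckmaster and H. Koch, \emph{The Korteweg-de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1071--1098.

\bibitem{CEZ} A. J. Castro, A. Esfahani and L. Zhapsarbayeva, \emph{A note on the quartic generalized Korteweg-de Vries equation in weighted Sobolev spaces}, arXiv:2207.12727.

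\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. 125 (2003), 1235--1293.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{FLP} G. Fonseca, F. Linares and G. Ponce, \emph{On persistence properties in fractional weighted spaces}, Proc. Amer. Math. Soc. 143 (2015), 5353--5367.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, 2001.

\bibitem{Gr} A. Gr\"unrock, \emph{A bilinear Airy-estimate with application to gKdV-3}, Differential Integral Equations 18 (2005), 1333--1339.

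\bibitem{GPS} A. Gr\"unrock, M. Panthee and J. Drumond Silva, \emph{A remark on global well-posedness below $L^2$ for the gKdV-3 equation}, Differential Integral Equations 20 (2007), 1229--1236.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12 (2024), e6.

\bibitem{ILP} P. Isaza, F. Linares and G. Ponce, \emph{On decay properties of solutions of the $k$-generalized KdV equation}, Comm. Math. Phys. 324 (2013), 129--146.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{KPV1} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KPV2} C. E. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

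\bibitem{KPV3} C. E. Kenig, G. Ponce and L. Vega, \emph{On the ill-posedness of some canonical dispersive equations}, Duke Math. J. 106 (2001), 617--633.

\bibitem{KV} R. Killip and M. Vi\c san, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c san and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{KT} H. Koch and D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018), 3207--3313.

\bibitem{MGK} R. M. Miura, C. S. Gardner and M. D. Kruskal, \emph{Korteweg-de Vries equation and generalizations. II}, J. Math. Phys. 9 (1968), 1204--1209.

\bibitem{MP} A. Mu\~noz and A. Pastor, \emph{On the relation between decay and regularity of solutions to the modified Korteweg-de Vries equation}, arXiv:2304.11398.

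\bibitem{Na} J. Nahas, \emph{A decay property of solutions to the $k$-generalized KdV equation}, Adv. Differential Equations 17 (2012), 833--858.

\bibitem{NP} J. Nahas and G. Ponce, \emph{On the persistence properties of solutions of nonlinear dispersive equations in weighted Sobolev spaces}, RIMS K\^oky\^uroku Bessatsu B26 (2011), 23--36.

\bibitem{Ta} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.

\bibitem{WSK} M. Wadati, H. Sanuki and K. Konno, \emph{Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws}, Progr. Theoret. Phys. 53 (1975), 419--436.

\end{thebibliography}
\end{document}
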